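# Positive harmonic functions and Martin boundary of horocyclic products of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the minimal positive eigenfunctions of all irreducible semi-isotropic random walks with finite range on a horocyclic product of any number of homogeneous trees. They are parametrized by a drift and a tuple of ends. We then prove a ratio limit theorem for lattice paths touching prescribed faces of a large simplex. From it we obtain all the Martin kernels, at the critical eigenvalue, of nearest neighbour walks on the graphs $DL(q_1,\dots,q_d)$. This covers simple random walk on the higher rank lamplighter groups. For Baumslag's group the kernels are explicit, and the Martin boundary is strictly larger than the geometric one.

## 1. Introduction

The Diestel–Leader graph $DL(q_1,\dots,q_d)$ consists of the $d$-tuples of vertices of homogeneous trees of degrees $q_i+1$ whose heights add up to zero. We write $DL_d(q)$ when all the $q_i$ equal $q$. The graph $DL_2(q)$ is a Cayley graph of the lamplighter group $\mathbb Z_q\wr\mathbb Z$, and $DL_3(q)$ is a Cayley graph of a finitely presented metabelian group considered by Baumslag. For larger $d$ and suitable $q$, one gets the other higher rank lamplighter groups [1]. This paper deals with the problem of finding the positive harmonic functions and the Martin boundary of these graphs.

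For two trees the answer is known. Woess [16] found the minimal harmonic functions of nearest neighbour walks, and showed that each comes from a single tree. Brofferio and Woess extended this to semi-isotropic walks under moment conditions [4]. They also computed the Martin compactification of nearest neighbour walks [3], which in the centred case is the geometric compactification. For $d\ge3$, Bartholdi, Neuhauser and Woess [1] determined the Poisson boundary, hence the bounded harmonic functions. To our knowledge, the positive harmonic functions and the Martin boundary were not known for any $d\ge 3$, even for simple random walk.

Our first result, Theorem 5.5, lists the minimal positive eigenfunctions for every $d$, every eigenvalue and every irreducible semi-isotropic walk with finite range. The heights may be constrained to a general subgroup of $\mathbb Z^d$. For $d\geq 3$ a minimal function can involve several trees. Unlike what happens for Cartesian products of Markov chains [14], it need not factor over these trees.

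Our second result, Theorem 7.1, gives all the Martin kernels of nearest neighbour walks on $DL(q_1,\dots,q_d)$ at the smallest eigenvalue $\rho$ which admits a positive eigenfunction. Since $\rho=1$ for simple random walk on $DL_d(q)$, this is the ordinary Martin boundary of these graphs. Already for $DL_3(q)$, infinitely many Martin points can lie over one point of the geometric boundary. We do not determine the non-minimal boundary for eigenvalues larger than $\rho$.

We identify a minimal function from the drift of its Markov chain. Lecouvey, Lesigne and Peigné [13] use this principle, in the tradition of Vershik and Kerov, for paths in a Weyl chamber. Here it leads to walks killed outside a polyhedral cone, with a drift which may lie on a face. For centred walks in cones, a harmonic function is constructed in [6] and its uniqueness is proved in [2, 7]. Ignatiouk-Robert [9] treats non-centred walks, using translations along the cone. We prove the statements we need directly, by combining the translation argument of Choquet and Deny [5] with a separation estimate of the kind introduced by Lawler [12]. The ratio limit theorem is proved by inserting steps into paths, a method related to those of Kesten [10] and of Kingman and Orey [11].

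Sections 2 and 3 contain background on Markov chains and on horocyclic products. Section 4 is devoted to killed walks, and Section 5 to the classification of minimal functions. We prove the ratio limit theorem in Section 6 and deduce the Martin boundary in Section 7.

**MSC classification:** 60J50, 31C35, 60G50, 05C81, 20E22.

## 2. Background on Markov chains

Let $\Pi$ be a nonnegative matrix on a countable set, with finitely many nonzero entries in each row, and let $t>0$. A function $f\ge0$ is *$t$-harmonic* if $\Pi f=tf$, and *$t$-superharmonic* if $\Pi f\le tf$. We omit $t$ when $t=1$. A nonzero $t$-harmonic function $f$ is *minimal* if every $t$-harmonic function $g\le f$ is a multiple of $f$.

The *$f$-chain* is the Markov chain on $\{f>0\}$ with transitions $\Pi(x,y)f(y)/(tf(x))$. Its law from $x$ is denoted by $\mathbb P^f_x$. An event is *invariant* if it is invariant under the shift of trajectories. The following facts are classical (see [8] and [15, §24]).

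**Proposition 2.1.** *Let $f\neq0$ be $t$-harmonic.*

(i) *$f$ is minimal if and only if each invariant event has $\mathbb P^f_x$-probability $0$ for all $x$, or $1$ for all $x$.*

(ii) *If $g$ is $t$-superharmonic, then $g/f$ is a supermartingale along the $f$-chain. When $f$ is minimal, its limit is a constant $\lambda$, and $g\ge\lambda f$.*

(iii) *If $\Pi$ is irreducible, then $f=\int g\,d\sigma(g)$ for a measure $\sigma$ on the minimal functions, and $f(x)\mathbb P^f_x=\int g(x)\mathbb P^g_x\,d\sigma(g)$.*

Suppose that $\Pi$ is irreducible and that $G=\sum_n t^{-n}\Pi^n$ is finite. Fix an origin $o$. The *Martin boundary* consists of the pointwise limits of $G(\cdot,y)/G(o,y)$ as $y$ leaves every finite set.

Throughout, $\mathbb N=\{0,1,\dots\}$, $[d]=\{1,\dots,d\}$, and $\|\cdot\|$ is the maximum norm. We write $\mathbf 1_B$ for the indicator vector of $B\subset[d]$, and $\mathbf 1_i$ for $\mathbf 1_{\{i\}}$. The restriction of a vector $v$ to $I\subset[d]$ is $v_I$. Inequalities between vectors are coordinatewise.

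## 3. Random walks on horocyclic products

### 3.1. Horocyclic products

For $i\in[d]$, let $T_i$ be the homogeneous tree of degree $q_i+1\ge3$, with a root $o_i$ and a distinguished end $\omega_i$. Each vertex has one parent, towards $\omega_i$, and $q_i$ children. The height $h$ vanishes at $o_i$ and increases by one from parent to child. A vertex counts among its own ancestors and descendants.

Let $\partial T_i$ be the set of ends. An end $\xi_i\ne\omega_i$ has one ancestor $\xi_i(l)$ at each height $l$. The last common ancestor of $x_i$ and $y_i$ is denoted by $x_i\wedge y_i$. For a vector $l$ indexed by a subset of $[d]$, put $q^l=\prod_i q_i^{l_i}$.

Fix a subgroup $\Lambda\subset\mathbb Z^d$ on which no coordinate vanishes identically, and let $E$ be its real span. Set
$$X=\{x\in T_1\times\dots\times T_d:\ h(x):=(h(x_1),\dots,h(x_d))\in\Lambda\},\qquad o=(o_1,\dots,o_d).$$
Let $\Gamma$ be the group of tuples of tree automorphisms which fix the $\omega_i$ and shift the heights by an element of $\Lambda$. It acts transitively on $X$. We equip $X$ with the sum of the tree distances.

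### 3.2. Semi-isotropic walks

The *type* of a pair $(x,y)$ is $s=(u,w)\in\mathbb N^d\times\mathbb N^d$, where
$$u_i=h(x_i)-h(x_i\wedge y_i),\qquad w_i=h(y_i)-h(x_i\wedge y_i).$$
We write $u(s)=u$ and $\bar s=w-u=h(y)-h(x)$.

Let $P=(p(x,y))$ be an irreducible nonnegative matrix on $X$. We assume that it is *semi-isotropic*, which means that $p(x,y)$ depends only on the type of $(x,y)$. We also assume that the set $\mathcal S$ of types with $p>0$ is finite, and we choose an integer $b\ge1$ bounding all their coordinates.

Since $P$ is irreducible and $\Gamma$-invariant, the Harnack inequality holds. For each $r$ there is $\delta>0$ such that $f(y)\ge\delta f(x)$ whenever $f$ is $t$-harmonic and $x,y$ are at distance at most $r$.

Let $\mu(s)$ be the sum of $p(x,y)$ over the $y$ for which $(x,y)$ has type $s$. For $c\in E$, put
$$\chi_c(k)=\exp\langle c,k\rangle,\qquad \varphi(c)=\sum_{s}\mu(s)\chi_c(\bar s),\qquad \mu_c(s)=\frac{\mu(s)\chi_c(\bar s)}{\varphi(c)},\qquad a(c)=\sum_s\mu_c(s)\,\bar s .$$
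By irreducibility, the vectors $\bar s$ generate $\Lambda$ as a semigroup. Hence their covariance under $\mu_c$ is nondegenerate on $E$, and $\log\varphi$ is strictly convex and proper. In particular, the *drift* $a(c)=\nabla\log\varphi(c)$ determines $c$. We set $\rho=\min\varphi$.

The matrix $P_c$ with entries $p(x,y)\chi_c(h(y)-h(x))/\varphi(c)$ is stochastic. The types of its steps are independent with law $\mu_c$. Given these types, the $d$ coordinates move independently, each to a uniformly chosen compatible vertex.

**Example 3.1.** For $\Lambda=\{k\in\mathbb Z^d:\sum k_i=0\}$ and $d\geq 2$, we get $X=DL(q_1,\dots,q_d)$. Along an edge, one coordinate moves to a child and another moves to its parent. We call $P$ a *nearest neighbour* walk if $\mathcal S$ consists exactly of these $d(d-1)$ types. For simple random walk on $DL_d(q)$, the measure $\mu$ is uniform, so $a(0)=0$ and $\rho=1$.

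## 4. Random walks killed outside a cone

### 4.1. The killed walk

Fix $I\subset[d]$, possibly empty, and set
$$C=C_I=\{k\in\Lambda: k_I\ge0\},\qquad \mathring C_I=\{e\in E: e_i>0\text{ for all }i\in I\}.$$
We assume that $\mathring C_I\ne\emptyset$. Then $\mathring C_I$ meets $\Lambda$, and $\Lambda=C-C$.

A type $s$ is *allowed* at $k\in C$ if $k_I\ge u(s)_I$, in which case $k+\bar s\in C$. Define a matrix $Q$ on $C$ by
$$QV(k)=\sum_{s\text{ allowed at }k}\mu(s)V(k+\bar s).$$
Define $Q_c$ in the same way from $\mu_c$. It describes the walk $S_n$ with independent types of law $\mu_c$, killed at the first step $\tau$ whose type is not allowed. We write $\mathbb P_k$ for the law of this walk from $k$.

A function $W$ is harmonic for $Q_c$ if and only if $\chi_cW$ is $\varphi(c)$-harmonic for $Q$, and the two chains coincide. Chains on $C$ are also denoted by $S_n$.

A type allowed at $k$ is allowed at $k+v$ for every $v\in C$. Therefore
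$$V\ \text{ is $t$-harmonic and } v\in C\quad\Longrightarrow\quad V(\cdot+v)\ \text{ is $t$-superharmonic}.\tag{1}$$
We say that $W$ is *increasing* if $W(\cdot+v)\ge W$ for all $v\in C$. A chain *escapes* if almost surely $S_{n,i}\to+\infty$ for all $i\in I$.

**Lemma 4.1.** *Let $W\ne0$ be harmonic for $Q_c$. Suppose that for each $v\in C$ there is $\lambda_v>0$ with $W(\cdot+v)\ge\lambda_vW$. Then the $W$-chain escapes.*

*Proof.* Fix $i\in I$ and $N\ge1$. Choose $v\in\Lambda$ with $v_j\ge Nb$ for all $j\in I$, and put $g=W(\cdot+v)$. A walk started in $v+C$ survives $N$ steps, so
$$g(k)-Q_c^Ng(k)=\mathbb E_k[W(S_N+v);\ \tau\le N]\ge\lambda\, W(k)\,\mathbb P_k(\tau\le N).$$
Here $\lambda>0$ does not depend on $k$, because $S_N+v-k$ takes finitely many values, all in $C$.

Some type has $\bar s_i<0$. Hence $\mathbb P_k(\tau\le N)$ is bounded below on $\{k_i<N\}$. By (1), we have $\sum_nQ_c^n(g-Q_c^Ng)\le Ng$. It follows that the expected number of visits of the $W$-chain to $\{k_i<N\}$ is finite. ∎

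**Lemma 4.2.** *Let $V\neq 0$ be $t$-harmonic for $Q$, with an escaping chain, and let $v\in\Lambda$. Then $\liminf V(S_n+v)/V(S_n)>0$ almost surely. If $\Phi$ is a function such that $\Phi(S_n)$ has almost surely a finite limit, then $\Phi(S_n+v)$ has the same limit.*

*Proof.* Choose a sequence of $N\ge1$ types with total displacement $v$, and another with total displacement $-v$. When all the $k_i$, $i\in I$, are large, these sequences are allowed from $k$ and from $k+v$ respectively. So there is $\delta>0$ such that, for these $k$, we have $V(k+v)\ge\delta V(k)$, and the chain goes from $k$ to $k+v$ in $N$ steps with probability at least $\delta^2$. This proves the first assertion.

Now apply the conditional Borel–Cantelli lemma in each residue class modulo $N$. On the event that $|\Phi(S_n+v)-\Phi(S_n)|>\varepsilon$ infinitely often, we almost surely have $|\Phi(S_{n+N})-\Phi(S_n)|>\varepsilon$ infinitely often. This event is therefore null. ∎

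**Proposition 4.3.** *Let $V$ be a minimal $t$-harmonic function for $Q$ whose chain escapes. There is $c\in E$ with $\varphi(c)=t$ such that $V/\chi_c$ is increasing. Moreover, almost surely,*
$$\frac{V(S_n+v)}{V(S_n)}\to\chi_c(v)\quad(v\in\Lambda),\qquad \frac{S_n}n\to a(c).$$

*Proof.* Let $v\in C$. By (1) and Proposition 2.1(ii), the ratio $V(S_n+v)/V(S_n)$ tends to a constant $\lambda(v)$, and $V(\cdot+v)\ge\lambda(v)V$. By Lemma 4.2, we have $\lambda(v)>0$ and
$$V(S_n+v'+v)/V(S_n+v')\to\lambda(v)\qquad\text{for all }v'\in\Lambda .$$
Thus $\lambda$ is multiplicative on $C$. As $\Lambda=C-C$, it is the restriction of some $\chi_c$, and the first limit holds for all $v\in\Lambda$.

Dividing $QV(S_n)=tV(S_n)$ by $V(S_n)$ now gives $\varphi(c)=t$. Likewise, the conditional mean of $S_{n+1}-S_n$ tends to $a(c)$. The second limit follows from the law of large numbers for martingales with bounded increments. ∎

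### 4.2. Increasing harmonic functions

Fix $c$ such that $a=a(c)$ satisfies $a_I\ge0$. In this subsection, harmonic means harmonic for $Q_c$. Put $Y_n=S_n-S_0-na$. Split $I$ into $I_0=\{i\in I:a_i=0\}$ and $I_+=I\setminus I_0$. For $R\ge1$, let
$$D_R=\{k\in\Lambda:\ k_i\ge R\text{ for }i\in I_0,\ \ k_i\ge R^2\text{ for }i\in I_+\}.$$

**Lemma 4.4.** *Let $e\in E$ satisfy $e_i\ge2$ for $i\in I$. There are $\delta>0$ and $R_0\ge1$ such that, for all $R\ge R_0$ and $k\in D_R$,*
$$\mathbb P_k\big(\exists\, n<\tau:\ S_n\in D_{2R},\ \|Y_n-Re\|\le R/2\big)\ge\delta .$$

*Proof.* Choose $T\ge1$ with $Ta_i\ge3$ for $i\in I_+$, and let $n=\lceil TR^2\rceil$. By Donsker's theorem, the event
$$\|Y_m-\tfrac mnRe\|\le R/2\quad\text{for all }m\le n$$
has probability bounded below for large $R$. On this event the coordinates in $I$ remain at least $R/2\ge b$, so the walk survives. At time $n$, those in $I_0$ exceed $2R$ and those in $I_+$ exceed $4R^2$. ∎

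Fix one such $e$, with its constants $\delta$ and $R_0$. For a nonzero increasing harmonic function $W$, put $\underline W(R)=\inf_{D_R}W$. Lemma 4.4 and optional stopping give
$$\delta\,\underline W(2R)\le\underline W(R)\le\underline W(2R)\qquad(R\ge R_0).\tag{2}$$
Since $W$ is increasing,
$$W(k)\le\underline W(R)\quad\text{if }k_i\le R\text{ on }I_0\text{ and }k_i\le R^2\text{ on }I_+.\tag{3}$$
Hence $\underline W(R_0)>0$, and $W$ has polynomial growth.

Let $\sigma_R$ be the first $n$ with $\max(\|Y_n\|,\sqrt n)\ge R$. For $\varepsilon\in(0,1)$, put
$$\pi_k(R)=\mathbb P_k(\sigma_R<\tau),\qquad \pi'_k(R)=\mathbb P_k(\exists\, n\le\sigma_{4R}:\ n<\tau,\ S_n\in D_{\varepsilon R}).$$

**Lemma 4.5.** *There are $\varepsilon\in(0,1)$ and $A\ge1$, independent of $W$ and $k$, such that, as $R\to\infty$ along the powers of $4$,*
$$A^{-1}W(k)\le\liminf\pi_k(R)\underline W(R)\le\limsup\pi_k(R)\underline W(R)\le A\,W(k),\tag{4}$$
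$$\limsup\pi'_k(R)\underline W(\varepsilon R)\ge A^{-1}W(k).\tag{5}$$

*Proof.* Write $\beta(R)=\pi_k(R)\underline W(R)$. We have $\sigma_R\le R^2+1$ and $\|Y_{\sigma_R}\|\le R+2b$. For fixed $k$ and large $R$, (3) therefore gives $W(S_{\sigma_R})\le\underline W(2bR)$ on $\{\sigma_R<\tau\}$. Optional stopping and (2) yield $W(k)\le A_1\beta(R)$ for a constant $A_1$.

Next, on $\{\sigma_R<\tau\}$, run the walk for $n=\lfloor\theta R^2\rfloor$ further steps. By Kolmogorov's inequality, we can fix $\theta\in(0,1)$ so that $Y$ stays within distance $R$ of $Y_{\sigma_R}$ during these steps, except with probability $\delta^2/4$. When it does, $\sigma_R+n<\sigma_{4R}$, and each coordinate $i\in I_+$ ends at least at $na_i-R$.

By the central limit theorem, we can then fix $\varepsilon$ so small that, for large $R$, the probability that some coordinate in $I_0$ ends in $[0,\varepsilon R)$ is at most $\delta^2/4$. This bound is uniform in $S_{\sigma_R}$. We also require $\varepsilon^2<\theta a_i/2$ for $i\in I_+$. Outside these two exceptional events, a walk which survives until $\sigma_{4R}$ lies in $D_{\varepsilon R}$ at time $\sigma_R+n$. Hence
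$$\pi_k(4R)\le\tfrac12\delta^2\pi_k(R)+\pi'_k(R).$$
Multiplying by $\underline W(4R)$ and using (2), we get a constant $A_2$ with
$$\beta(4R)\le\tfrac12\beta(R)+A_2\,\pi'_k(R)\underline W(\varepsilon R).$$
By optional stopping, $\pi'_k(R)\underline W(\varepsilon R)\le W(k)$. So $\beta$ is bounded along the powers of $4$, and
$$\limsup\beta(R)\le2A_2\limsup\pi'_k(R)\underline W(\varepsilon R)\le2A_2W(k).$$
Together with $W(k)\le A_1\beta(R)$, this proves (4) and (5). ∎

**Theorem 4.6.** *Assume that $\mathring C_I\neq\emptyset$ and $a(c)_I\ge0$.*

(i) *Up to a constant factor, $Q_c$ has exactly one nonzero increasing harmonic function $W=W_{c,I}$. It is minimal and has polynomial growth.*

(ii) *The $W$-chain escapes. Almost surely, $S_n/n\to a(c)$ and $W(S_n+v)/W(S_n)\to1$ for all $v\in\Lambda$.*

(iii) *Let $j\notin I$. If $a_j(c)\le0$ and some $e\in\mathring C_I$ has $e_j<0$, then the $W$-chain almost surely satisfies $S_{n,j}<0$ infinitely often.*

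*Proof.* (i) We first prove existence. If $I=\emptyset$, take $W=1$. Otherwise, let $H_R(k)$ be the probability of reaching $D_R$ before being killed. The function $H_R$ is increasing, and it is harmonic outside $D_R$. Fix $k_0\in D_{R_0}$. By Lemma 4.4, $H_r(k_0)>0$ for all $r$. For $R\geq r\ge\max(R_0,\|k\|)$, we have
$$H_R(k)\le\inf_{D_r}H_R\le H_R(k_0)/H_r(k_0).$$
So $H_R/H_R(k_0)$ converges along a subsequence to a nonzero increasing harmonic function.

Let $W$ and $W'$ be two such functions, both equal to $1$ at $k_0$. Apply (4) to the four factors in the identity
$$[\pi_k(R)\underline W(R)]\,[\pi_{k_0}(R)\underline{W'}(R)]=[\pi_k(R)\underline{W'}(R)]\,[\pi_{k_0}(R)\underline W(R)].$$
We obtain
$$W\le A^4W'.\tag{6}$$

It remains to prove minimality, since uniqueness then follows from (6). Let $V\le W$ be harmonic. The $W$-chain escapes by Lemma 4.1, and the bounded martingale $(V/W)(S_n)$ has a limit $\zeta$. For $v\in C$, Lemma 4.2 gives
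$$V(S_n+v)/W(S_n)\ge(V/W)(S_n+v)\to\zeta .$$
By (1) and Fatou's lemma, $V(k+v)\ge W(k)\mathbb E^W_k[\zeta]=V(k)$ whenever $W(k)>0$. If $W(k)=0$, then $V(k)=0$. Thus every harmonic function $V\le W$ is increasing.

Let $\alpha$ be the infimum of $V/W$ on $\{W>0\}$. The function $V-\alpha W$ is harmonic and at most $W$, so it is increasing. Its ratio to $W$ has infimum zero, so it vanishes by (6).

(ii) Apply Proposition 4.3 to $\chi_cW$. For $v\in C$, let $\lambda(v)$ be the limit of $W(S_n+v)/W(S_n)$. Monotonicity gives $\lambda(v)\ge1$. The inequality $W(k+nv)\ge\lambda(v)^nW(k)$ and polynomial growth give $\lambda(v)\le1$. So the parameter provided by that proposition is $c$.

(iii) If $a_j<0$, this follows from (ii). Suppose $a_j=0$. Rescale $e$ so that $e_i\ge2$ on $I$ and $\varepsilon e_j\le-6$. Let $\delta'$ be the constant of Lemma 4.4 for this vector.

For fixed $k$ and large $R$, we have $S_{n,j}\le5R$ for $n\le\sigma_{4R}$. If the walk enters $D_{\varepsilon R}$ by that time, apply Lemma 4.4 at the entrance point, with $\varepsilon R$ in place of $R$. With probability at least $\delta'$, the walk then reaches a point of $D_{\varepsilon R}$ with negative $j$-th coordinate before being killed. Thus
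$$W(k)\,\mathbb P^W_k(\exists\, n: S_{n,j}<0)\ge\delta'\pi'_k(R)\underline W(\varepsilon R).$$
By (5), this probability is at least $\delta'/A$ for every starting point. We conclude by Lévy's zero–one law. ∎

## 5. Minimal harmonic functions on horocyclic products

For $\xi\in\prod_i\partial T_i$, put $I(\xi)=\{i:\xi_i\ne\omega_i\}$. For $x\in X$, put
$$m(x)=\big(h(x_i\wedge\xi_i)\big)_{i\in I(\xi)}.$$
Chains on $X$ are denoted by $Z_n$.

**Definition 5.1.** The pair $(c,\xi)$ is *admissible* if $I=I(\xi)$ satisfies the following conditions.

(a) $a_i(c)\ge0$ for $i\in I$, and $a_j(c)\le0$ for $j\notin I$.

(b) $\mathring C_I$ is nonempty and contains, for each $j\notin I$, a vector $e$ with $e_j<0$.

### 5.1. The ends of a minimal function

**Lemma 5.2.** *Let $f$ be a minimal $t$-harmonic function for $P$.*

(i) *There is a unique $\xi$ such that, almost surely along the $f$-chain, $h(Z_{n,i})\to+\infty$ exactly for $i\in I(\xi)$, and $Z_{n,i}\to\xi_i$ for these $i$.*

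(ii) *The value $f(x)$ depends only on $h(x)$ and $m(x)$.*

*Proof.* (i) Once $h(Z_{n,i})$ stays above $l+b$, the ancestor of $Z_{n,i}$ at height $l$ no longer changes. So a coordinate whose height tends to $+\infty$ converges to an end other than $\omega_i$. The set of these coordinates and their limits are invariant under the shift. They are deterministic by Proposition 2.1(i).

(ii) Suppose that $\gamma\in\Gamma$ fixes a point of $X$, and that $\liminf\operatorname{dist}(\gamma Z_n,Z_n)<\infty$ almost surely. We claim that $f\circ\gamma=f$. By the Harnack inequality, the constant limit $\lambda$ of $f(\gamma Z_n)/f(Z_n)$ is positive. Moreover $f\circ\gamma\ge\lambda f$. Since $f\circ\gamma$ is minimal, the two functions are proportional, and they agree at the fixed point.

Let $x$ and $x'$ have the same $h$ and $m$. We may assume that they differ in one coordinate $i$ only.

If $i\notin I(\xi)$, put $y=x_i\wedge x_i'$. Choose an automorphism $\gamma$ of $T_i$ which sends $x_i$ to $x_i'$ and moves only descendants of $y$. It moves $Z_{n,i}$ by at most $2(h(Z_{n,i})-h(y))^+$, whose lower limit is finite.

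If $i\in I(\xi)$, put $l=m_i(x)$ and $y=\xi_i(l)$. We can choose $\gamma$ as before so that it also fixes all descendants of $\xi_i(l+1)$. Then $\gamma Z_n=Z_n$ eventually.

In both cases $\gamma$ fixes vertices of height $0$, so the claim applies. ∎

We call $\xi$ the *ends* of $f$. For $v\in C_{I(\xi)}$, let
$$X(v)=\{y\in X:\ y_i\text{ is a descendant of }\xi_i(v_i)\text{ for all }i\in I(\xi)\}.$$
A step from $x\in X(0)$ stays in $X(0)$ exactly when its type is allowed at $h(x)$. Thus the restriction of $P$ to $X(0)$ projects onto $Q$ under $h$.

### 5.2. Reconstruction from the drift and the ends

**Proposition 5.3.** *Let $f$ be a minimal $t$-harmonic function with ends $\xi$, and let $I=I(\xi)$. There is $c$ with $\varphi(c)=t$ such that $(c,\xi)$ is admissible and $h(Z_n)/n\to a(c)$ almost surely. Moreover, $f$ is proportional to*
$$K_{c,\xi}(x)=q^{v_I}\lim_{n\to\infty}t^{-n}\sum_{y\in X(v)}P^n(x,y)\,\chi_c(h(y))\,W_{c,I}(h(y)),\tag{7}$$
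*where $v$ is any element of $C_I$ with $v_I\ge h(x)_I$.*

*Proof.* Dividing $P$ by $t$, we may assume $t=1$. The cone $\mathring C_I$ is nonempty, since it eventually contains $h(Z_n)$. Put
$$U(x)=f(x)\,\mathbb P^f_x\big(Z_n\in X(0)\text{ for all }n\ge0\big).$$
This function is nonzero, because the chain eventually stays in $X(0)$.

Let $H\subset\Gamma$ be the compact group of elements which move only descendants of the vertices $\xi_i(0)$, $i\in I$. Let $d\gamma$ be its Haar probability measure. For $j\notin I$, the automorphisms of $T_j$ used in Lemma 5.2 preserve $f$ and $X(0)$, hence also $U$. Therefore
$$V(h(x))=\int_HU(\gamma x)\,d\gamma\qquad(x\in X(0))$$
defines a nonzero function $V$ on $C$. It is harmonic for $Q$, because each $U\circ\gamma$ is harmonic for the restriction of $P$ to $X(0)$.

For every event $\mathcal B$ concerning the heights, and $x\in X(0)$ with $V(h(x))>0$, we have
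$$V(h(x))\,\mathbb P^V_{h(x)}(\mathcal B)=\int_Hf(\gamma x)\,\mathbb P^f_{\gamma x}\big(Z\text{ stays in }X(0),\ h(Z)\in\mathcal B\big)\,d\gamma .$$
Indeed, suppose that $\mathcal B$ prescribes the heights $k_0,\dots,k_n$. The integrand is then the sum of $p(x_0,x_1)\cdots p(x_{n-1},x_n)U(\gamma x_n)$ over the paths from $x$ in $X(0)$ with these heights. Its integral is $Q(k_0,k_1)\cdots Q(k_{n-1},k_n)V(k_n)$, as required.

By this identity and Proposition 2.1(i), $V$ is minimal and its chain escapes. Proposition 4.3 provides $c$, and the $f$-chain has drift $a(c)$. Condition (a) follows from the definition of $I$.

Suppose that (b) fails for some $j\notin I$. Then the $j$-th coordinate is nonnegative on the open set $\mathring C_I$, hence positive at some $e\in\mathring C_I$. For each $N$, we eventually have $h(Z_n)-Ne\in\mathring C_I$, so $h(Z_{n,j})\ge Ne_j$. This contradicts $j\notin I$. Thus $(c,\xi)$ is admissible. By Theorem 4.6, $V$ is proportional to $\chi_cW_{c,I}$.

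Finally, take any $x\in X$, and $v$ as in the statement. By the Markov property,
$$\sum_{y\in X(v)}P^n(x,y)V(h(y))=\int_Hf(\gamma x)\,\mathbb P^f_{\gamma x}\big(Z_n\in\gamma X(v),\ Z_{n'}\in X(0)\text{ for all }n'\ge n\big)\,d\gamma .$$
The probability tends to $1$ if $\gamma$ fixes all the $\xi_i(v_i)$, and to $0$ otherwise. The elements fixing these vertices have measure $q^{-v_I}$. They satisfy $m(\gamma x)=m(x)$, since $v_I\ge h(x)_I$. So $f(\gamma x)=f(x)$ by Lemma 5.2. The right-hand side therefore tends to $q^{-v_I}f(x)$. ∎

### 5.3. The classification

**Proposition 5.4.** *For each admissible pair $(c,\xi)$, there is a minimal $\varphi(c)$-harmonic function with ends $\xi$ whose chain has drift $a(c)$.*

*Proof.* We may work with the stochastic matrix $P_c$. Put $I=I(\xi)$ and $W=W_{c,I}$. The group $\Gamma$ acts transitively on the tuples $\xi$ with a given set $I$. So it suffices to realize the drift and the set $I$, and we may assume that $\xi_i(0)=o_i$ for $i\in I$.

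Let $g=W\circ h$ on $X(0)$, and $g=0$ elsewhere. Then $P_cg\ge g$. We show that $P_c^ng(o)$ is bounded.

Condition on the first $n\geq1$ types of the walk from $o$. For $i\in I$, let $-l_i\le0$ be the least height of the vertices $Z_{r-1,i}\wedge Z_{r,i}$, $1\le r\le n$. Consider the automorphisms of $T_i$ fixing all vertices of height at most $1-l_i$. At a step $r$ realizing the minimum, the law of $Z_{r,i}$ is invariant under them. The later steps preserve this invariance. If $l_i\ge1$, the orbit of $o_i$ under these automorphisms has $q_i^{l_i-1}$ elements. Hence the conditional probability that $Z_n\in X(0)$ is at most $\prod_{i\in I}q_i^{1-l_i}$.

Choose $e\in\Lambda\cap\mathring C_I$. The same sequence of types is allowed from the starting point $\|l\|e$. Since $W$ is increasing and harmonic, we obtain
$$P_c^ng(o)\le\sum_{l\in\mathbb N^I}\Big(\prod_{i\in I}q_i^{1-l_i}\Big)W(\|l\|e).$$
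The sum is finite by polynomial growth.

By irreducibility, $P_c^ng$ increases to a finite harmonic function $F\ge g$. Take $x$ with $g(x)>0$. Comparing on cylinders, we see that $F(x)\mathbb P^F_x$ dominates $g(x)$ times the law of the $g$-chain for the restriction of $P_c$ to $X(0)$. The heights of the latter chain form the $W$-chain.

By Theorem 4.6(ii) and (iii), the following event therefore has positive $\mathbb P^F_x$-probability: the drift is $a(c)$, and exactly the heights indexed by $I$ tend to $+\infty$. By Proposition 2.1(iii) and (i), this event has probability one for some minimal function. ∎

**Theorem 5.5.** *Let $P$ be an irreducible semi-isotropic matrix with finite range on $X$, and let $t>0$. The map $(c,\xi)\mapsto K_{c,\xi}/K_{c,\xi}(o)$ is a bijection from the admissible pairs with $\varphi(c)=t$ onto the minimal $t$-harmonic functions equal to $1$ at $o$.*

*Proof.* By Propositions 5.3 and 5.4, the map is well defined and onto. The function determines its ends and its drift, and the drift determines $c$. ∎

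For Diestel–Leader graphs, condition (b) says simply that $I\ne[d]$. This gives the following statement.

**Corollary 5.6.** *On $DL(q_1,\dots,q_d)$, the minimal $t$-harmonic functions correspond to the pairs $(c,\xi)$ such that $\varphi(c)=t$ and*
$$\{i:a_i(c)>0\}\subset I(\xi)\subset\{i:a_i(c)\ge0\},\qquad I(\xi)\ne[d].$$
*For $t=\rho$, they correspond to the tuples of ends with $\xi_j=\omega_j$ for at least one $j$.*

### 5.4. Nearest neighbour walks

From now on, $P$ is a nearest neighbour walk on $DL(q_1,\dots,q_d)$.

Let $I\ne[d]$. Two points $k,k'\in C_I$ are joined inside $C_I$ by a path of at most $d\|k-k'\|$ steps: repeatedly move one unit from a coordinate which is too large to one which is too small. So $Q_c$ is irreducible, and the Harnack inequality holds uniformly on $C_I$.

An increasing function on $C_I$ depends only on $k_I$. We therefore regard $W=W_{c,I}$ as a function on $\mathbb Z^I$ which vanishes outside $\mathbb N^I$. Coordinates outside $I$ in its argument are ignored. Put
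$$\nabla W(k)=\sum_{B\subset I}(-1)^{|B|}W(k-\mathbf 1_B).$$

We shall also use the following property of $P_c$, which is immediate by induction on $n$.

**(U)** Given the heights up to time $n$, the coordinates $Z_{n,i}$ are independent. Each is uniform among the vertices of the given height which descend from the ancestor of $Z_{0,i}$ at the least height visited.

**Proposition 5.7.** *For every admissible pair, with $I=I(\xi)$,*
$$K_{c,\xi}(x)=\chi_c(h(x))\sum_{l\in\mathbb Z^I,\ l\le m(x)}q^{l}\,\nabla W_{c,I}(h(x)_I-l).\tag{8}$$

*Proof.* Keep only the coordinates in $I$. Let $S_n$ be the height of the $P_c$-chain from $x$, let $k=S_0$, and let $M_n$ be the coordinatewise minimum of $S_0,\dots,S_n$. By (7) and (U),
$$K_{c,\xi}(x)=\chi_c(h(x))\lim_n\sum_{l\le m(x)}q^l\,\mathbb E[W(S_n);\ S_n\ge v,\ M_n=l].$$
The expectation is at most $W(k+l^-)$, where $l^-$ is the negative part of $l$. So we may pass to the limit termwise.

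For $l\le k$, Theorem 4.6(ii), the Harnack inequality and bounded convergence give
$$\mathbb E[W(S_n);\ S_n\ge v,\ M_n\ge l]=W(k-l)\,\mathbb E^W_{k-l}\Big[\frac{W(S_n+l)}{W(S_n)};\ S_n+l\ge v\Big]\longrightarrow W(k-l).$$
For other $l$, the left-hand side and $W(k-l)$ both vanish. Inclusion–exclusion yields (8). ∎

**Example 5.8.** Consider simple random walk on $DL_3(q)$, with $t=1$. For $I=\{1\}$, we have $W(k)=k_1+1$. For $I=\{1,2\}$, the steps are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. The polynomial
$$W(k)=\tfrac12(k_1+1)(k_2+1)(k_1+k_2+2)$$
has the mean value property for these steps, vanishes when some $k_i=-1$, and is increasing on $\mathbb N^2$. Here $\nabla W(k)=k_1+k_2+1$. Up to constants, the minimal harmonic functions of this walk on Baumslag's group are thus
$$1,\qquad q^{m_i(x)},\qquad q^{m_i(x)+m_j(x)}\Big(h(x_i)-m_i(x)+h(x_j)-m_j(x)+\frac{q+1}{q-1}\Big),$$
where $i\ne j$ and the ends $\xi_i\neq\omega_i$, $\xi_j\neq\omega_j$ are arbitrary.

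## 6. A ratio limit theorem in the simplex

In the last two sections, $t=\rho$ and $c$ is the point where $\varphi$ is minimal. The law $\nu$ of $\bar s$ under $\mu_c$ is then centred. Its support consists of all the vectors $\mathbf 1_i-\mathbf 1_j$ with $i\ne j$. Write $W_I=W_{c,I}$, and let $W^*_I$ be the corresponding function for the reversed law $k\mapsto\nu(-k)$.

Let $\Delta_L$ be the set of points of $\mathbb N^d$ with coordinate sum $L$. For $A\subset[d]$ and $u,w\in\Delta_L$, let $N_A(u,w)$ be the total $\nu$-weight of the finite paths from $u$ to $w$ in $\Delta_L$ along which each coordinate in $A$ vanishes at least once. We set $N_A=0$ when an argument has a negative coordinate.

By the central limit theorem, the walk leaves $\Delta_L$ within $L^2$ steps with probability bounded below. So there are $C_0,c_0>0$ such that, for all $L\ge1$ and all starting points,
$$\mathbb P(\text{the walk stays in }\Delta_L\text{ for }n\text{ steps})\le C_0\exp(-c_0n/L^2).\tag{9}$$

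### 6.1. Two preliminary lemmas

**Lemma 6.1.** *For $I\ne[d]$, every harmonic function of $Q_c$ on $C_I$ is a multiple of $W_I$.*

*Proof.* By Proposition 2.1(iii), it suffices to consider a minimal function. Its chain escapes, by the Harnack inequality and Lemma 4.1. Since $c$ is the only solution of $\varphi=\rho$, Proposition 4.3 shows that the function is increasing. Now apply Theorem 4.6. ∎

**Lemma 6.2.** *There is a constant $C_1$ such that $N_A(u,w)\ge L^{-C_1}$ for all $L\ge2$, $A\subset[d]$ and $u,w\in\Delta_L$.*

*Proof.* A path which visits both $L\mathbf 1_1$ and $L\mathbf 1_2$ touches every face. So it suffices to give a polynomial lower bound for the probability of reaching any $w$ from any $u$ inside $\Delta_L$. We may assume that $L$ is large.

For $0<r\le L/(4d)$, put
$$u^{(r)}=(1-4dr/L)\,u+4r\mathbf 1_{[d]},\qquad B(u,r)=\{z\in\Delta_L:\|z-u^{(r)}\|\le r\}.$$
The set $B(u,L/(4d))$ does not depend on $u$.

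Consider the segment from a point of $B(u,r)$ to $u^{(2r)}$, or from a point of $B(u,2r)$ to $u^{(r)}$. It has length at most $(4d+2)r$, and all its points have coordinates at least $3r$. By Donsker's theorem and compactness, there are $r_0$ and $\delta>0$ such that, for $r\ge r_0$, the walk follows any such segment within distance $r$ with probability at least $\delta$. It can thus pass between $B(u,r)$ and $B(u,2r)$, in either direction, with that probability and without leaving $\Delta_L$.

For $r<2r_0$, the points of $B(u,r)$ are joined to $u$ in $\Delta_L$ by paths of bounded length. Using the radii $2^{-n}L/(4d)$, we go from $u$ to the central set, and from there to $w$, in $O(\log L)$ stages. ∎

### 6.2. Changing the size of the simplex

We compare paths in $\Delta_L$ and $\Delta_{L+1}$ by adding one unit to a large coordinate. Occasional extra steps move this unit to another large coordinate, so that it never affects which faces are touched.

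**Lemma 6.3.** *For all $u,w\in\Delta_L$, there are indices $j,j'$ with $u_j\geq L/(2d)$ and $w_{j'}\ge L/(2d)$ such that*
$$N_A(u+\mathbf 1_j,\,w+\mathbf 1_{j'})=\big(1+O(L^{-1/4})\big)N_A(u,w)$$
*as $L\to\infty$, uniformly in $u$, $w$ and $A$.*

*Proof.* Put
$$\kappa=L/(2d),\qquad\epsilon=L^{-3/2},\qquad T=\lceil L^{7/4}\rceil,\qquad n_0=L^{9/4}.$$
Let $j'$ be the index of a largest coordinate of $w$. For $z\in\mathbb Z^d$ with sum $L$, set $\iota(z)=j'$ if $\|z-w\|\le\kappa$. Otherwise, let $\iota(z)$ be the index of a largest coordinate of $z$. In both cases $z_{\iota(z)}\ge\kappa$. Take $j=\iota(u)$.

We define two Markov chains $(z_n,\alpha_n)$ on $\mathbb Z^d\times[d]$, both started at $(u,j)$, with laws $\mathbb P_1$ and $\mathbb P_2$. An *ordinary move* adds a step $k$ to $z$ and keeps $\alpha$. A *transfer* keeps $z$ and replaces $\alpha$ by $\iota(z)$. At the state $(z,\alpha)$, put
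$$k^*=\mathbf 1_{\iota(z)}-\mathbf 1_\alpha,\qquad\theta=\epsilon\,\nu(k^*),$$
so that $\theta=0$ when $\alpha=\iota(z)$. The transition probabilities are as follows.

| | transfer | ordinary move $k^*$ | ordinary move $k\ne k^*$ |
|---|---|---|---|
| $\mathbb P_1$ | $\theta$ | $(1-\theta)\nu(k^*)$ | $(1-\theta)\nu(k)$ |
| $\mathbb P_2$ | $\theta$ | $(1-\epsilon)\nu(k^*)$ | $\nu(k)$ |

Under $\mathbb P_1$, the successive ordinary moves form a $\nu$-walk. Under $\mathbb P_2$, the process $z'_n=z_n+\mathbf 1_{\alpha_n}$ is a $\nu$-walk. Consider two events depending on the trajectory up to time $n$:

- $\mathcal E_1(n)$: the path $z$ stays in $\mathbb N^d$, touches the faces indexed by $A$, ends at $w$, and does not end with a transfer.
- $\mathcal E_2(n)$: the path $z'$ stays in $\mathbb N^d$, touches the faces indexed by $A$, and ends at $w+\mathbf 1_{j'}$.

Then
$$N_A(u,w)=\sum_n\mathbb P_1(\mathcal E_1(n)),\qquad N_A(u+\mathbf 1_j,w+\mathbf 1_{j'})=\sum_n\mathbb P_2(\mathcal E_2(n)).\tag{10}$$
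Call a quantity *negligible* if it is $O(\exp(-c_1L^{1/4}))$ for some $c_1>0$. Two transfers are never consecutive. So by (9), the terms with $n>n_0$ contribute a negligible amount to both sums.

Call a trajectory of length $n\le n_0$ *good* if the following three conditions hold.

1. We have $\|z_r-z_{r'}\|\le\kappa/2$ whenever $|r-r'|\le T$.
2. Among any $T$ consecutive times, there is one at which $\alpha_r=\iota(z_r)$.
3. The logarithm of the ratio of its probabilities under $\mathbb P_2$ and $\mathbb P_1$ is at most $L^{-1/4}$ in absolute value.

Under either law, each condition fails with negligible probability. For condition 1, apply Azuma's inequality to the martingale $z$ or $z'$, noting that $\kappa^2/T$ has order $L^{1/4}$. For condition 2, a transfer has probability of order $\epsilon$ whenever $\alpha\ne\iota(z)$, and $\epsilon T\geq L^{1/4}$. For condition 3, the logarithm is a sum of at most $n_0$ terms of size $O(\epsilon)$. Their conditional means are relative entropies up to sign, and are $O(\epsilon^2)$. Since $n_0\epsilon^2=L^{-3/4}$, Azuma's inequality again gives a negligible bound. These bounds remain negligible after summing over the times involved.

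We now check that $\mathcal E_1(n)$ and $\mathcal E_2(n)$ contain the same good trajectories when $L$ is large. Given $r\le n$, let $r'\le r$ be the last time at which $\alpha_{r'}=\iota(z_{r'})$. This time exists because $\alpha_0=\iota(z_0)$. We have $r-r'\le T$ and $\alpha_r=\alpha_{r'}$. Hence the coordinate $\alpha_r$ of $z_r$ is at least $\kappa/2$. It follows that $z_r$ and $z'_r$ have the same zero coordinates and the same negative coordinates.

On either event, $\|z_n-w\|\le1$. By condition 1, $\iota(z_r)=j'$ for all $r\ge n-T$. If $n\geq1$, then $\alpha_r=j'$ at some such time $r<n$, by condition 2 or by the choice of $\alpha_0$. No transfer occurs after that time. Thus $\alpha_n=j'$ and the trajectory does not end with a transfer, which is also true for $n=0$. So the conditions at time $n$ are equivalent as well.

By condition 3, the two sums in (10) agree up to a factor $\exp(\pm L^{-1/4})$ and a negligible additive error. Lemma 6.2 absorbs this error. ∎

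### 6.3. The ratio limits

**Theorem 6.4.** *Let $u^n,w^n\in\Delta_{L_n}$, with $L_n\to\infty$. Suppose that $u^n_I=u$ and $w^n_J=w$ are constant, and that all the other coordinates of $u^n$ and $w^n$ tend to infinity. Let $A$ be disjoint from $I\cup J$. If $A=\emptyset$, assume also that $\|u^n-w^n\|\to\infty$. Then, for $v,v'\in\mathbb Z^d$ with equal coordinate sums,*
$$\frac{N_A(u^n+v,\ w^n+v')}{N_A(u^n,w^n)}\longrightarrow\frac{W_I(u+v_I)\,W_J^*(w+v'_J)}{W_I(u)\,W^*_J(w)}.$$

*Proof.* Both $I$ and $J$ are proper subsets of $[d]$. We may assume that $u+v_I\ge0$ and $w+v'_J\ge0$, since otherwise both sides vanish.

Suppose that $z\in\Delta_{L_n}$ has no zero coordinate in $A$, and that $A\neq\emptyset$ or $z\ne w^n$. Decomposing according to the first step gives
$$N_A(z,w^n)=\sum_k\nu(k)N_A(z+k,w^n).$$
For large $n$, this applies within any fixed distance of $u^n$. By the Harnack inequality, the functions $v\mapsto N_A(u^n+v,w^n)/N_A(u^n,w^n)$ on $\Lambda$ are locally bounded. After a translation, each limit point is a harmonic function of $Q_c$ on $C_I$. Lemma 6.1 identifies it as $W_I(u+v_I)/W_I(u)$. Reversing the paths gives the same conclusion in the second variable. This proves the theorem when the sums of $v$ and $v'$ are zero.

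If the common sum is positive, apply Lemma 6.3 that many times. This changes only coordinates which tend to infinity, and it multiplies $N_A$ by $1+o(1)$. Along any subsequence on which the chosen indices are constant, we are reduced to the case of zero sums. If the sum is negative, exchange the roles of $(u^n,w^n)$ and $(u^n+v,w^n+v')$. ∎

## 7. The Martin compactification

Let $G=\sum_n\rho^{-n}P^n$, and let $(x,y)$ have type $(u,w)$. On a path from $x$ to $y$, the least height visited in $T_i$ is $h(x_i\wedge y_i)-r_i$ for some $r_i\in\mathbb N$. Property (U) therefore gives
$$G(x,y)=\chi_c(h(x)-h(y))\sum_{r\in\mathbb N^d}q^{-w-r}\,N_{[d]}(u+r,w+r).\tag{11}$$
This is finite by (9).

The *geometric compactification* of $X$ is its closure in $\prod_i(T_i\cup\partial T_i)$. Let $(y_n)$ leave every finite subset of $X$, and let $(u^n(x),w^n(x))$ be the type of $(x,y_n)$. We call the sequence *regular* if it converges to a point $\eta$ of the geometric compactification, and each $w_i^n(o)$ converges in $\mathbb N\cup\{\infty\}$. Every sequence leaving all finite sets has a regular subsequence.

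For a regular sequence, let $u(x)$ and $w(x)$ be the limits of $u^n(x)$ and $w^n(x)$ in $(\mathbb N\cup\{\infty\})^d$. Put
$$I=\{i:u_i(o)<\infty\}=\{i:\eta_i\ne\omega_i\},\qquad J=\{i:w_i(o)<\infty\},\qquad m(x)=\big(h(x_i\wedge\eta_i)\big)_{i\in I}.$$
The set $I\cap J$ consists of the indices for which $\eta_i$ is a vertex. Finally, define
$$\Psi(u,w)=\sum_{B\subset I\cup J}(-1)^{|B|}\,W_I(u-\mathbf 1_B)\,W^*_J(w-\mathbf 1_B).$$
This depends only on $u_I$ and $w_J$, so infinite values of the other coordinates cause no difficulty.

**Theorem 7.1.** *Let $P$ be a nearest neighbour walk on $DL(q_1,\dots,q_d)$, and let $t=\rho$.*

(i) *Along a regular sequence, $G(x,y_n)/G(o,y_n)$ tends to $M(x)/M(o)$, where*
$$M(x)=\chi_c(h(x))\,q^{m(x)}\sum_{r\in\mathbb N^d}q^{-r}\,\Psi\big(u(x)+r,\ w(x)+r\big).\tag{12}$$
*The Martin boundary consists exactly of these functions.*

(ii) *The function $M/M(o)$ determines $\eta$. Hence the identity of $X$ extends to a continuous map from the Martin compactification onto the geometric compactification.*

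(iii) *If no coordinate of $\eta$ is a vertex, the only Martin point over $\eta$ is the minimal function $K_{c,\eta}/K_{c,\eta}(o)$. All the other boundary points are non-minimal.*

*Proof.* (i) Let $A$ be the complement of $I\cup J$. If $A=\emptyset$, any index outside $I$ lies in $J$, so $\|u^n(x)-w^n(x)\|\to\infty$. Thus Theorem 6.4 applies.

For large $n$, the difference $w_i^n(x)-w_i^n(o)$ equals $m_i(o)-m_i(x)$ if $i\in I$, and $0$ otherwise. The difference $u^n(x)-u^n(o)$ is also eventually constant. By inclusion–exclusion,
$$N_{[d]}(u,w)=\sum_{B\subset I\cup J}(-1)^{|B|}N_A(u-\mathbf 1_B,w-\mathbf 1_B).$$
Hence, for each $x$ and $r$,
$$\frac{N_{[d]}(u^n(x)+r,\ w^n(x)+r)}{N_A(u^n(o),w^n(o))}\longrightarrow\frac{\Psi(u(x)+r,\ w(x)+r)}{W_I(u(o))\,W_J^*(w(o))}.\tag{13}$$

This limit is positive. Indeed, a path counted by $N_A$ can be preceded by a fixed loop of bounded length touching the faces in $I$, and followed by one touching the faces in $J$. So at these arguments, $N_{[d]}$ is at least a constant multiple of $N_A$.

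To insert (13) into (11), we need a dominating series. Fix $x$ and write $F_n(r)=N_A(u^n(x)+r,w^n(x)+r)$. We claim that there are $C_2\geq1$ and $N$ such that, for $n\ge N$, all $r\in\mathbb N^d$ and all $i$,
$$F_n(r+\mathbf 1_i)\le C_2F_n(r),\qquad\text{and}\qquad F_n(r+\mathbf 1_i)\le\tfrac32F_n(r)\ \text{ if }r_i\ge N .$$
To see this, take any sequence of pairs $(n,r)$ with $n\to\infty$. Extract a subsequence along which each coordinate of $r$ is constant or tends to infinity. Theorem 6.4 applies to it, with $I$ and $J$ replaced by subsets. It shows that $F_n(r+\mathbf 1_i)/F_n(r)$ has a finite limit, equal to $1$ if $r_i\to\infty$. This excludes any sequence of counterexamples to the claim.

It follows that $F_n(r)\le C_2^{dN}(3/2)^{r_1+\dots+r_d}F_n(0)$. We have $N_{[d]}\le N_A$ and $q_i\ge2$, and $F_n(0)/N_A(u^n(o),w^n(o))$ is bounded. Dominated convergence now gives (12). Every Martin point arises in this way, by extracting a regular subsequence.

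(ii) Let $x_i$ vary at a fixed height, keeping the other coordinates fixed. If $\eta_i=\omega_i$, then $M$ does not change. Otherwise, substitute $l_i=m_i(x)-r_i$ in (12). This writes $M(x)$ as a sum over $l_i\le m_i(x)$ of positive terms which do not depend on $x_i$. So $M$ is a strictly increasing function of $m_i(x)$.

At a large height $l$, its maximum is therefore attained exactly on the descendants of $\eta_i$ if $\eta_i$ is a vertex, and exactly at $\eta_i(l)$ if $\eta_i$ is an end. Thus $M/M(o)$ determines $\eta$. Consequently, a sequence which converges in the Martin compactification also converges geometrically, which gives the continuous extension.

(iii) If $I\cap J=\emptyset$, then $\Psi(u,w)=\nabla W_I(u)\nabla W_J^*(w)$, and $w(x)_J$ does not depend on $x$. So (12) is proportional to (8).

Every tuple of ends $\xi$ with $I(\xi)\ne[d]$ is the limit of a regular sequence. Hence, by Corollary 5.6, the points just described exhaust the minimal functions. By (ii), no point over another $\eta$ coincides with one of them. ∎

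**Example 7.2.** We return to simple random walk on $DL_3(q)$, with the notation of Example 5.8. Take $\eta=(\eta_1,\omega_2,\omega_3)$, where $\eta_1$ is a vertex. For each $\ell\in\mathbb N$, there is a regular sequence tending to $\eta$ with $w_2(o)=\ell$ and $w_3(o)=\infty$. Then $I=\{1\}$ and $J=\{1,2\}$, and one computes
$$\Psi(u,w)=w_2(u_1+w_1+1)+\tfrac12(w_1+1)(w_1+2u_1+2).$$
Let $x_1$ be the ancestor of $\eta_1$ at distance $n$. By (12), $q^nM(x)$ is a quadratic polynomial in $n$. Its leading coefficient does not depend on $\ell$, while its linear coefficient is strictly increasing in $\ell$. These kernels are therefore pairwise non-proportional. Infinitely many Martin points lie over $\eta$, so the Martin compactification of $DL_3(q)$ is strictly larger than its geometric compactification.
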